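\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]

\title{Competitive Equilibrium with Indivisible Goods\\ and Almost Equal Budgets: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents with equal budgets who compete for indivisible goods may have no
competitive equilibrium. A theorem of Babaioff, Nisan and Talgam-Cohen states
that, for additive preferences, every sufficiently small gap between the budgets
restores existence, and that the equilibrium can be chosen to give both agents
their truncated shares.

We give a self-contained proof of this theorem in under a page. The richer agent
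receives the bundle that the poorer agent values least, among those worth at
least half of the total to the richer agent. Explicit prices support this
allocation, and they are verified directly from the definition of equilibrium.
The proof allows ties and zero values, and yields an explicit range of budgets.
\end{abstract}

\section{Introduction.}

We consider two agents who divide indivisible goods by buying them with
artificial money. A \emph{competitive equilibrium (CE)} prices the goods and
allocates all of them, so that nobody can afford a bundle she prefers to her own.
With equal budgets this is a standard approach to fair division~\cite{Var74}.

\subsection{Competitive equilibrium with almost equal budgets.}

Equal budgets fail already for one good, since at any price either both agents
buy it or neither does. Budish~\cite{Bud11} proposed making the budgets slightly
unequal, and obtained equilibria that clear the market approximately. The main
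theorem of Babaioff, Nisan and Talgam-Cohen~\cite{BNT} gives exact clearing for two
additive agents. It comes with a fairness guarantee, the \emph{truncated share},
which we recall in Section~\ref{sec:model}.

\begin{theorem}[{Existence for almost equal budgets \cite[Theorems 1.1 and 7.1]{BNT}}]
\label{thm:intro}
For every pair of additive preferences there is an $\epsilon>0$ with the
following property. Whenever the normalized budgets satisfy
$0<b_1-b_2\le\epsilon$, some CE gives both agents their truncated shares.
\end{theorem}

\subsection{Our results.}

Our contribution is a short proof of Theorem~\ref{thm:intro}. We define one
allocation, independent of the budgets, by a single minimization. If the poorer
agent envies the richer one, her own values, rescaled, are equilibrium prices. If
she does not, we average the two valuations with weights that make the two
bundles cost the same.

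The argument in~\cite{BNT} goes through a characterization of equilibria, an
existence result for budget-proportional allocations, and a planar analysis of
two candidate allocations. It then applies a technical lemma that requires an
empty rectangle of allocations and excludes a set of exceptional budgets. Our
proof uses none of these results, nor any other external one. It also avoids a
symmetry claim in the arXiv version of that argument, which is false in general
(Example~\ref{ex:gap}).\footnote{All numbered references to~\cite{BNT} are to its
arXiv version. We have not checked whether the journal version treats this step
differently.}

\subsection{Organization.}

Section~\ref{sec:model} fixes the definitions. Sections~\ref{sec:tool}
and~\ref{sec:existence} contain the entire proof. Section~\ref{sec:discussion}
compares it with the original and discusses the range of budgets.

\subsection{Additional related work.}

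\paragraph{Ideas from the original proof.}
The closest work is~\cite{BNT} itself, and the objects we use originate there.
Our allocation is their augmented-share allocation for agent~1 at equal budgets
(their Definition~5.4). Our two price vectors are instances of their combination
pricing (Definition~4.2). The first appears in their proof of Lemma~6.3, and the
second is a rescaling of the prices in their Proposition~5.1. What we add is
Lemma~\ref{lem:key}(b), which shows that this one allocation always works and
makes the surrounding machinery unnecessary.

\paragraph{Cut-and-choose.}
Lemma~\ref{lem:key}(b) is a form of the classical cut-and-choose argument, which
gives two additive agents their maximin shares (see~\cite{BL16}). In the case
where the poorer agent is envious, our allocation is an outcome of that protocol
in which she is the cutter.

\paragraph{Generic budgets.}
For non-additive preferences, the existence statement of Theorem~\ref{thm:intro}
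fails with five items~\cite{BNT19}. Segal-Halevi~\cite{Seg20} uses picking
sequences to simplify and extend the existence results for at most four items. We
know of no earlier argument for Theorem~\ref{thm:intro} with arbitrarily many
items other than that of Babaioff et al.

\section{Model.}
\label{sec:model}

We work in the model of~\cite{BNT}, without its assumption that preferences are
strict.

\subsection{Market setting.}

Let $M$ be a finite set of items, whose subsets are called \emph{bundles}. Agent
$i\in\{1,2\}$ has a nonnegative additive valuation $v_i$ with $v_i(M)=1$, and she
\emph{prefers} $S$ to $T$ if $v_i(S)>v_i(T)$. The budgets satisfy $b_1>b_2>0$ and
$b_1+b_2=1$, so $b_2<1/2$. An \emph{allocation} is a partition $(S_1,S_2)$ of $M$
into two possibly empty bundles.

Let $\delta\in(0,1]$ be the smallest positive difference between one agent's
values for two bundles. Thus, for each agent $i$,
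\begin{equation}
\label{eq:delta}
v_i(S)>v_i(T)\quad\Longrightarrow\quad v_i(S)\ge v_i(T)+\delta .
\end{equation}

\subsection{Competitive equilibrium (CE).}

Prices are nonnegative and are set per item, so they form an additive function
$p$ on bundles.

\begin{definition}[CE]
An allocation $(S_1,S_2)$ and prices $p$ form a CE if, for each agent $i$, we
have $p(S_i)\le b_i$, and $p(S)>b_i$ for every bundle $S$ that she prefers to
$S_i$.
\end{definition}

\subsection{Fairness preliminaries.}

An allocation is \emph{Pareto optimal} if no other allocation benefits one agent
without harming the other.

\begin{definition}[Truncated share]
\label{def:trunc}
An allocation $(S_1,S_2)$ gives agent $i$ her \emph{truncated share} if
$v_i(S_i)\ge v_i(S_i')$ for every Pareto optimal allocation $(S_1',S_2')$ with
$v_i(S_i')\le b_i$.
\end{definition}

\section{Main Technical Tool.}
\label{sec:tool}

We first choose the allocation, and then describe the bundles that each agent
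would rather have.

\begin{definition}[The allocation]
\label{def:alloc}
Call a bundle $S$ \emph{large} if $v_1(S)\ge 1/2$; for instance, $M$ is large.
Let $A$ minimize $v_2$ among the large bundles, with ties broken in favor of
higher $v_1$. Agent~1 receives $A$ and agent~2 receives $B=M\setminus A$.
\end{definition}

\begin{lemma}[Preferred bundles]
\label{lem:key}
Let $S$ be any bundle.
\begin{enumerate}
\item[(a)] If agent~1 prefers $S$ to $A$, then so does agent~2.
\item[(b)] If agent~2 prefers $S$ to $B$, then $v_2(S)\ge v_2(A)$, and both
agents value $S$ above $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The bundle $S$ is large, so $v_2(S)\ge v_2(A)$. Equality would contradict the
tie-breaking rule.

(b) Taking complements gives $v_2(M\setminus S)<v_2(A)$, so $M\setminus S$ is not
large, that is, $v_1(S)>1/2$. Hence $S$ is large, and $v_2(S)\ge v_2(A)$. Adding
this to $v_2(S)>v_2(B)$ gives $2v_2(S)>1$.
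\end{proof}

\section{Equilibrium Existence for Almost Equal Budgets.}
\label{sec:existence}

It remains to price the items.

\begin{theorem}
\label{thm:main}
Suppose that $b_2<b_1<(1+2\delta)b_2$. Then the allocation $(A,B)$ forms a CE
with prices that are a nonnegative linear combination of $v_1$ and $v_2$, and it
gives both agents their truncated shares.
\end{theorem}

\begin{proof}
\textbf{Case 1: $v_2(A)>1/2$.} Set
\[
p=\frac{b_1}{v_2(A)}\,v_2 .
\]
Then $p(A)=b_1$. Since $v_2(B)<1/2<v_2(A)$, \eqref{eq:delta} gives
$v_2(A)\ge v_2(B)+\delta\ge(1+2\delta)v_2(B)$, so $p(B)\le b_1/(1+2\delta)<b_2$.
By Lemma~\ref{lem:key}(a), a bundle that agent~1 prefers to $A$ costs more than
$b_1$. By Lemma~\ref{lem:key}(b), a bundle that agent~2 prefers to $B$ costs at
least $b_1>b_2$.

\medskip\noindent
\textbf{Case 2: $v_2(A)\le 1/2$.} Since $v_1(A)\ge1/2$, some $\lambda\in[0,1]$
satisfies $\lambda v_1(A)+(1-\lambda)v_2(A)=1/2$. Set
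\[
p=2b_2\bigl(\lambda v_1+(1-\lambda)v_2\bigr).
\]
Then $p(A)=p(B)=b_2$, which both agents can afford. By Lemma~\ref{lem:key}(a)
and~\eqref{eq:delta}, a bundle that agent~1 prefers to $A$ is worth at least
$\delta$ more than $A$ to both agents, so it costs at least $(1+2\delta)b_2>b_1$.
By Lemma~\ref{lem:key}(b), a bundle that agent~2 prefers to $B$ is worth more
than $1/2$ to both agents, so it costs more than $b_2$.

\medskip\noindent
\textbf{Truncated shares.} If agent~1 prefers $S$ to $A$, then
$v_1(S)\ge 1/2+\delta>(1+2\delta)b_2>b_1$. If agent~2 prefers $S$ to $B$, then
$v_2(S)>1/2>b_2$ by Lemma~\ref{lem:key}(b). So each agent $i$ values her own
bundle at least as much as every bundle worth at most $b_i$ to her, which implies
the condition of Definition~\ref{def:trunc}.
\end{proof}

Theorem~\ref{thm:intro} follows with $\epsilon=\delta/3$. Indeed, if
$0<b_1-b_2\le\delta/3\le 1/3$, then $b_2\ge1/3$, and so
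$b_1-b_2\le\delta b_2<2\delta b_2$.

\section{Conclusions and Discussion.}
\label{sec:discussion}

\subsection{Comparison with the original proof.}

Theorem~\ref{thm:main} retains both conclusions of~\cite[Theorem~7.1]{BNT}. As
in~\cite{BNT}, identical items receive identical prices. In addition, preferences
need not be strict, the range of budgets is explicit, and the truncated-share
guarantee holds against all bundles, whether or not they belong to a Pareto
optimal allocation.

The two arguments diverge when no allocation gives both agents at least $1/2$.
There, Case~2(b) of the proof in~\cite{BNT} considers the allocations
$\hat{\mathcal S}^1$ and $\hat{\mathcal S}^2$ that attain the truncated shares of
agents~1 and~2. It claims that each is obtained from the other by swapping the
bundles, and deduces that the rectangles $T_1,T_2$ of their Definition~6.1 are
empty. Their Lemma~6.3 needs one of the two to be empty. The next example shows
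that both can be nonempty.

\begin{example}[No symmetry]
\label{ex:gap}
Let items $x,y,z$ have values $(4,3,2)/9$ for agent~1 and $(3,4,2)/9$ for
agent~2. Both preferences are strict, and a bundle is worth more than $1/2$ to
either agent exactly when it has at least two items. For budgets near $1/2$,
\[
\hat{\mathcal S}^1=(\{x\},\{y,z\})
\qquad\text{and}\qquad
\hat{\mathcal S}^2=(\{x,z\},\{y\}),
\]
and neither is the swap of the other. The rectangle $T_1$ consists of the
allocations with $4/9<v_1(S_1)<6/9$ and $0<v_2(S_2)<4/9$, so it contains
$(\{y,z\},\{x\})$. With the roles of the agents exchanged, $T_2$ contains
$(\{y\},\{x,z\})$.

Our construction gives $A=\{x,z\}$ and $B=\{y\}$, with prices
$b_1\cdot(3,4,2)/5$.
\end{example}

\subsection{Where to go from here.}

\paragraph{A wider range of budgets.}
The bound $1+2\delta$ in Theorem~\ref{thm:main} is tight when identical items
must have identical prices. Take $2k$ items, each worth $\delta=1/(2k)$ to both
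agents, and let $b_1/b_2=1+2\delta=(k+1)/k$. At a common price of at most
$b_2/k$, the agents together demand at least $2k+1$ items. At any higher price
they can afford at most $2k-1$. Existence for two additive agents with arbitrary
generic budgets, a question raised in~\cite{BNT}, is not settled by our argument.

\paragraph{More agents.}
Lemma~\ref{lem:key} relies on one agent's bundle being the complement of the
other's. It therefore does not address the other question of~\cite{BNT}, on almost
equal budgets among three or more agents.

\end{document}
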